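\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\td}{trans.deg.}

\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\DC}{{\mathbb C}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DG}{{\mathbb G}}
\newcommand{\Qab}{{\mathbb Q^{\mathrm{ab}}}}
\newcommand{\QabR}{{\mathbb Q^{\mathrm{rab}}}}
\newcommand{\Qalg}{{\mathbb Q^{\mathrm{alg}}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Algebraic numbers definable in Zilber fields]{The algebraic numbers definable in Zilber fields: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

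\section{Introduction}

By an E-field we mean a field $F$ of characteristic 0 with a homomorphism $\E$ from its additive group to its multiplicative group. It has \emph{cyclic kernel} if the kernel of $\E$ is $\DZ\tau$ for some $\tau\neq 0$. The motivating example is $\DC$, where $\tau=2\pi i$. Zilber \cite{Z1} introduced a class of E-fields with cyclic kernel to which $\DC$ conjecturally belongs. As in \cite{KMO} we call them \emph{Zilber fields}, and we impose no condition on their cardinality or exponential transcendence degree, nor the countable closure property. The axioms are listed in \ref{axioms}.

An element of an E-field is \emph{pointwise definable} if it is the only solution of some parameter-free first-order formula in the language $\{+,\cdot,0,1,\E\}$. Kirby, Macintyre and Onshuus \cite{KMO} determined which algebraic numbers have this property in a Zilber field. The answer is the field $\QabR$ of real abelian numbers (see \ref{QabR}).

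\medskip
\noindent {\bf Theorem 1}: In an E-field with cyclic kernel, each element of $\QabR$ is pointwise definable.
\\
{\bf Theorem 2}: In a Zilber field, no algebraic number outside $\QabR$ is pointwise definable.
\medskip

The difficulty lies in Theorem~2. In \cite{KMO} it is reduced to the countable case by a L\"owenheim--Skolem argument, and then deduced from a theorem on extending automorphisms. That theorem is quoted, either from the theory of quasiminimal excellence or from \cite{K1}. The proof in \cite{K1} constructs free closures under exponentials, logarithms and algebraic extensions, proves their uniqueness, and classifies the strong extensions of such closed fields. It quotes in turn the Thumbtack Lemma of \cite{Z2,BZ}, over both $\Qab$ and algebraically closed fields. The later treatment of Bays and Kirby \cite{BK} obtains the homogeneity from a Fra\"iss\'e limit (see also \cite[\S3]{AK}).

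Here we prove both theorems directly from the axioms. We take an automorphism of the \emph{pure} field which commutes with $\E$ on a finite-dimensional $\DQ$-subspace, and enlarge the subspace. The axioms let us arrange commutation at finitely many new points. A single lemma then corrects the automorphism so that it commutes with $\E$ on their whole span. The same lemma serves for every kind of enlargement, so we never leave finite dimension. No closures, amalgamation, pregeometry or countable submodels are needed, and no result about exponential fields is quoted. The deepest outside fact we use is Dirichlet's unit theorem.

Several ingredients are borrowed. The automorphisms we start from, and the use of inversion of roots of unity in Theorem~1, come from \cite{KMO}. Back-and-forth over strong subspaces is Zilber's method \cite{Z1}, adapted from Hrushovski \cite{H}. The kinds of enlargement in \ref{extending} all occur in \cite{K1,K2}, and our treatment of exponentials and logarithms there follows \cite[\S2]{K1}. The correction lemma is a form of the Thumbtack Lemma over $\Qab$, or of the existence of good bases in \cite{BK}, for which we give a short complete proof. What we contribute is a shorter route through these ideas.

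\section{Defining the elements of $\QabR$}

\subsection{Roots of unity}\label{QabR}
Let $F$ be an E-field with kernel $\DZ\tau$, $\tau\neq0$. Since $\E(\tau/n)$ has order exactly $n$, the group $U=\E(\DQ\tau)$ consists of all the roots of unity, and $\E(x)\in U$ if and only if $x\in\DQ\tau$. So $F$ contains $\Qab=\DQ(U)$. The field $\QabR$ of \emph{real abelian numbers} is the fixed field of the involution $\sigma_0$ of $\Qab$ which inverts each element of $U$.

\subsection{The generators of the kernel}
Let $\kappa(t)$ be the formula
\[
t\neq 0\ \wedge\ \E(t)=1\ \wedge\ \forall y\,\forall z\,\bigl[(\E(y)=1\wedge tz=y^2)\to \E(z)=1\bigr].
\]
For $t=m\tau$ with $m\in\DZ\smallsetminus\{0\}$, the last clause says that $j^2/m\in\DZ$ for all $j\in\DZ$. So $\kappa$ defines $\{\tau,-\tau\}$.

\subsection{Proof of Theorem~1}
Write $\alpha\in\QabR$ as $P(\E(\tau/n))$ with $n\geqslant1$ and $P\in\DQ[X]$. Applying $\sigma_0$ gives $\alpha=P(\E(-\tau/n))$ as well. Hence $\alpha$ is the only solution of
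\[
\exists s\,[\kappa(ns)\wedge x=P(\E(s))]. 
\]
This proves Theorem~1. \qed

\section{The converse for Zilber fields}

\subsection{The axioms}\label{axioms}
Let $V$ be an irreducible subvariety of $\DG_a^n\times\DG_m^n$, with coordinates $(\bar x,\bar y)$. It is \emph{free} if, for every nonzero $\bar m\in\DZ^n$, neither $\sum m_ix_i$ nor $\prod y_i^{m_i}$ is constant on $V$. An $r\times n$ integer matrix $N$ defines a map to $\DG_a^r\times\DG_m^r$, linear in $\bar x$ and monomial in $\bar y$. We call $V$ \emph{rotund} if its image has dimension at least $r$ whenever $N$ has rank $r$.

\begin{definition}
A \emph{Zilber field} is an E-field $F$ with cyclic kernel $\DZ\tau$ such that:
\begin{enumerate}[(Z1)]
\item $F$ is algebraically closed and $\E(F)=F^\times$;
\item $\td \DQ(\bar a,\E(\bar a))\geqslant n$ whenever $a_1,\dots,a_n$ are $\DQ$-linearly independent;
\item if $V$ is free, rotund and defined over a finitely generated subfield $K$ of $F$, then some point $(\bar a,\E(\bar a))$ of $V(F)$ is generic in $V$ over $K$.
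\end{enumerate}
\end{definition}

From now on $F$ is a Zilber field. We write $G$ for the automorphism group of $F$ as a pure field. As $F$ is algebraically closed, any isomorphism between subfields of finite transcendence degree extends to an element of $G$. We say that $\sigma\in G$ \emph{respects $\E$} at $x$ if $\sigma(\E(x))=\E(\sigma x)$. The points at which this happens form an additive group.

\subsection{Strong spaces}\label{strong}
Fix a finite Galois extension $k$ of $\DQ$ inside $F$. It will contain the algebraic number under study. A \emph{space} is a finite-dimensional $\DQ$-subspace of $F$ containing $\tau$. For a space $A$, put
\[
K_A=k(A,\E(A)),\qquad \delta(A)=\td K_A-\dim_\DQ A.
\]
If $\bar a$ is a basis of $A$ then $K_A$ is algebraic over $\DQ(\bar a,\E(\bar a))$, so $\delta(A)$ is a non-negative integer by (Z2). If $A\sub B$ are spaces and $\bar c=(c_1,\dots,c_n)$ is a basis of $B$ over $A$, then
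\begin{equation}\label{add}
\delta(B)-\delta(A)=\td(\bar c,\E(\bar c)/K_A)-n .
\end{equation}
In particular $\delta(A+\DQ x)\leqslant\delta(A)+1$ for every $x\in F$.

A space $A$ is \emph{strong} if $\delta(B)\geqslant\delta(A)$ for all spaces $B\supseteq A$. In that case any $B\supseteq A$ with $\delta(B)\leqslant\delta(A)$ satisfies $\delta(B)=\delta(A)$ and is strong too. By (Z2), $\tau$ is transcendental and $\delta(\DQ\tau)=0$, so $\DQ\tau$ is strong.

\subsection{Radicals in cyclotomic extensions}\label{radicals}
The next lemma contains all the arithmetic we need, and is classical. For (i) see \cite{May}. Part (ii) is a form of Schinzel's theorem on abelian binomials \cite{S}. The commutation argument we use for it is also known, and we recall it from expositions by Lenstra and Stevenhagen.

\begin{lemma}
Let $K$ be a finitely generated subfield of $F$.
\begin{enumerate}[(i)]
\item The group $U\cap K$ has finite order $w$, and $K^\times/(U\cap K)$ is free abelian.
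\item If $y\in K(U)^\times$ has a positive power in $K$, then $y^w\in UK^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a transcendence basis $t_1,\dots,t_r$ of $K$, and let $K_i$ be the relative algebraic closure of $\DQ(t_1,\dots,t_i)$ in $K$. Then $K_0$ is a number field, with ring of integers $\mathcal O$ say, so $w$ is finite. Each $K_{i+1}$ is a function field in one variable with constant field $K_i$. In the chain
\[
U\cap K\ \sub\ \mathcal O^\times\ \sub\ K_0^\times\ \sub\ K_1^\times\ \sub\ \dots\ \sub\ K_r^\times=K^\times
\]
the first quotient is free by Dirichlet's unit theorem. The others embed in groups of fractional ideals or of divisors, so they are free too. Hence all the extensions split and $K^\times/(U\cap K)$ is free.

(ii) Let $d$ be the order of $y$ modulo $UK^\times$. Multiplying $y$ by a root of unity, we may assume $y^d\in K$. Each $h$ in the abelian group $\Gamma=\Gal(K(U)/K)$ then satisfies $h(y)=\eta_hy$ with $\eta_h^d=1$. Fix $g\in\Gamma$, and let $e$ be an integer such that $g$ raises the $d$th roots of unity to the power $e$. For all $h\in\Gamma$, since $hg=gh$,
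\[
h\left(\frac{g(y)}{y^e}\right)=\frac{g(\eta_hy)}{(\eta_hy)^e}=\frac{g(y)}{y^e}.
\]
So $g(y)/y^e=\eta_g\,y^{1-e}$ lies in $K$, and $d$ divides $e-1$. Thus every $g\in\Gamma$ fixes the $d$th roots of unity. They therefore lie in $K$, and $d$ divides $w$.
\end{proof}

\subsection{Correcting a field automorphism}\label{correcting}

\begin{lemma}
Every space $B$ is spanned by a subgroup $\Lambda\supseteq\DQ\tau$, with $\Lambda/\DQ\tau$ finitely generated, which has the following property. If $\sigma\in G$ respects $\E$ on $\Lambda$, then some $\sigma'\in G$ agrees with $\sigma$ on $k(B)$ and respects $\E$ on all of $B$.
\end{lemma}

\begin{proof}
Choose a basis $\bar b$ of $B$, and put
\[
K=k(\bar b,\E(\bar b)),\qquad M=K(U),\qquad \Lambda=\{x\in B:\E(x)\in M\}.
\]
The group $\Lambda$ contains $\DQ\tau$ and $\bar b$, so it spans $B$ and $B/\Lambda$ is torsion. For each $x\in B$, some positive power of $\E(x)$ lies in $K$. By Lemma~\ref{radicals}, $x\mapsto\E(x)^wU$ is a homomorphism from $\Lambda$ to the free abelian group $UK^\times/U\cong K^\times/(U\cap K)$. Its kernel is $\DQ\tau$. So $\Lambda/\DQ\tau$ is free of finite rank.

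Since $U\sub M$, the field $K_B=M(\E(B))$ is Galois over $M$. Each $\E(x)$ with $x\in B$ is an eigenvector for the $M$-linear action of the Galois group, and its character is trivial exactly when $x\in\Lambda$. So distinct cosets of $\Lambda$ give distinct characters, and
\[
K_B=M[\E(B)]=\bigoplus_{x\in B/\Lambda}M\cdot\E(x).
\]

Now suppose $\sigma$ respects $\E$ on $\Lambda$. The homomorphism $\chi\colon B\to F^\times$ given by
\[
\chi(x)=\sigma^{-1}(\E(\sigma x))\,/\,\E(x)
\]
is trivial on $\Lambda$, and so takes values in $U$. Multiplying each summand $M\cdot\E(x)$ by $\chi(x)$ therefore defines an automorphism of $K_B$ over $M$. Extend it to $\theta\in G$, and put $\sigma'=\sigma\theta$. Then $\sigma'$ agrees with $\sigma$ on $M\supseteq k(B)$, and for $x\in B$ we have
\[
\sigma'(\E(x))=\sigma(\chi(x)\E(x))=\E(\sigma x)=\E(\sigma'x).\qedhere
\]
\end{proof}

\subsection{Extending good pairs}\label{extending}

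\begin{definition}
A \emph{good pair} $(\sigma,A)$ consists of $\sigma\in G$ and a space $A$, such that $A$ and $\sigma A$ are strong spaces and $\sigma$ respects $\E$ on $A$. A good pair $(\sigma',B)$ \emph{extends} it if $A\sub B$ and $\sigma'$ agrees with $\sigma$ on $K_A$.
\end{definition}

If $(\sigma,A)$ is good then $\sigma K_A=K_{\sigma A}$, so $\delta(\sigma A)=\delta(A)$. The pair $(\sigma^{-1},\sigma A)$ is also good.

\begin{prop}
For each $x\in F$, every good pair $(\sigma,A)$ has an extension $(\sigma',B)$ with $x\in B$.
\end{prop}

\begin{proof}
Put $A'=\sigma A$, and let $L$ and $L'=\sigma L$ be the algebraic closures of $K_A$ and $K_{A'}$ in $F$. It is enough to extend the pair to any given strong space $B\supsetneq A$ of one of three kinds:
\begin{enumerate}[(a)]
\item $B=A+\DQ b$ and $\delta(B)=\delta(A)+1$;
\item $B=A+\DQ b$, $\delta(B)=\delta(A)$, and $b\in L$ or $\E(b)\in L$;
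\item $\delta(B)=\delta(A)$, and no $b\in B\smallsetminus A$ has $b\in L$ or $\E(b)\in L$.
\end{enumerate}
To see this, choose a space $C\supseteq A+\DQ x$ with $\delta(C)$ least. Then
\[
\delta(A)\leqslant\delta(C)\leqslant\delta(A+\DQ x)\leqslant\delta(A)+1 .
\]
If $\delta(C)=\delta(A)+1$, then $A+\DQ x$ is strong and of kind (a). Otherwise $\delta(C)=\delta(A)$. Any $b\in C\smallsetminus A$ with $b\in L$ or $\E(b)\in L$ gives $\delta(A+\DQ b)\leqslant\delta(A)$ by \eqref{add}, so $A+\DQ b$ is strong and of kind (b). Repeating this, we reach $C$ by finitely many steps of kind (b) and at most one of kind (c).

Fix such a $B$, and take $\Lambda$ as in Lemma~\ref{correcting}. The group $(A+\Lambda)/A$ is finitely generated and spans $B/A$. So there is a basis $\bar c=(c_1,\dots,c_n)$ of $B$ over $A$ with $\Lambda\sub A+\sum\DZ c_i$. We shall find $\bar c'$ in $F$ such that $\sigma|_L$ extends to an isomorphism
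\begin{equation}\label{iso}
L(\bar c,\E(\bar c))\longrightarrow L'(\bar c',\E(\bar c')),\qquad \bar c\mapsto\bar c',\quad \E(\bar c)\mapsto\E(\bar c'),
\end{equation}
and such that, in case (a), the space $B'=A'+\sum\DQ c_i'$ is strong.

This will complete the proof. Indeed, extend \eqref{iso} to an element of $G$. It respects $\E$ on $A$ and at each $c_i$, and hence on $\Lambda$. Lemma~\ref{correcting} corrects it, without changing it on $k(B)$, to some $\sigma'$ which respects $\E$ on $B$. The maps $\sigma'$ and $\sigma$ agree on $k(A)$ and both respect $\E$ on $A$, so they agree on $K_A$. Also $\sigma'B=B'$ and $\sigma'K_B=K_{B'}$, so $\delta(B')=\delta(B)$. In cases (b) and (c) this number is $\delta(A')$, so $B'$ is strong in these cases too. Thus $(\sigma',B)$ is a good pair extending $(\sigma,A)$.

\smallskip
\emph{Case} (a). Here $n=1$, and $c,\E(c)$ are algebraically independent over $L$ by \eqref{add}. Let $\mathcal D$ be the family of spaces $D\supseteq A'$ with $\delta(D)=\delta(A')$. It is closed under sums, because for $D_1,D_2\in\mathcal D$ we have
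\[
\delta(D_1+D_2)-\delta(D_1)\leqslant\delta(D_2)-\delta(D_1\cap D_2)\leqslant0 .
\]
The first inequality is \eqref{add}, applied to a basis of $D_2$ over $D_1\cap D_2$, and the second holds as $A'$ is strong. No member of $\mathcal D$ contains $B$, since $B$ is strong and $\delta(B)>\delta(A')$. So some element $c'$ of a basis of $B$ lies in no member of $\mathcal D$. Every space containing $B'=A'+\DQ c'$ then has $\delta\geqslant\delta(A')+1$. Hence $\delta(B')=\delta(A')+1$ and $B'$ is strong. By \eqref{add}, $c',\E(c')$ are algebraically independent over $L'$, which gives \eqref{iso}.

\smallskip
\emph{Case} (b). Again $n=1$, and since $c\in A+\DQ b$ we have $c\in L$ or $\E(c)\in L$. If $c\in L$, put $c'=\sigma c$, which is not in $A'$. Otherwise use (Z1) to choose $c'$ with $\E(c')=\sigma(\E(c))$. Here too $c'\notin A'$, because $c'=\sigma a$ with $a\in A$ would give $\E(c)=\E(a)$, and so $c\in a+\DZ\tau\sub A$. We have matched one coordinate of $(c,\E(c))$, lying in $L$, with the corresponding coordinate of $(c',\E(c'))$. As $A$ and $A'$ are strong, \eqref{add} shows that the remaining coordinates are transcendental over $L$ and $L'$ respectively. This gives \eqref{iso}.

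\smallskip
\emph{Case} (c). Let $V$ be the locus of $(\bar c,\E(\bar c))$ over $L$. It is irreducible over $F$, since $L$ is algebraically closed. For nonzero $\bar m\in\DZ^n$, both $\sum m_ic_i$ and its exponential are transcendental over $L$ by (c), so $V$ is free. For an $r\times n$ integer matrix $N$ of rank $r$, the entries of $N\bar c$ are linearly independent over the strong space $A$. So $\td(N\bar c,\E(N\bar c)/L)\geqslant r$ by \eqref{add}, and $V$ is rotund. Hence $\sigma V$ is free and rotund. It is defined over a finitely generated subfield $K'$ of $L'$, which we enlarge so that $L'$ is algebraic over $K'$. By (Z3) there is a point $(\bar c',\E(\bar c'))$ generic in $\sigma V$ over $K'$, and hence over $L'$. This gives \eqref{iso}.
\end{proof}

\subsection{Proof of Theorem~2}\label{proof}
We first show, by induction on the formula $\phi$, that for every good pair $(\sigma,A)$ and every tuple $\bar a$ from $K_A$,
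\begin{equation}\label{elem}
F\models\phi(\bar a)\quad\Longleftrightarrow\quad F\models\phi(\sigma\bar a).
\end{equation}
We may assume that each atomic subformula is a polynomial equation or has the form $\E(u)=v$. Polynomial equations are preserved because $\sigma\in G$. For $\E(u)=v$, use Proposition~\ref{extending} to pass to an extension whose space contains the value of $u$. The connectives are immediate. If $F\models\psi(\bar a,b)$, extend to $(\sigma',B)$ with $b\in B$, and then $F\models\psi(\sigma\bar a,\sigma'b)$ by induction. The same argument applied to $(\sigma^{-1},\sigma A)$ gives the converse direction for $\exists y\,\psi$. This proves \eqref{elem}.

Now let $\alpha\in\Qalg\smallsetminus\QabR$, and choose $k$ to contain $\alpha$. Some $\rho\in\Gal(\Qalg/\QabR)$ moves $\alpha$. Its restriction to $\Qab$ is the identity or $\sigma_0$, so there is $\varepsilon=\pm1$ with $\rho(\zeta)=\zeta^\varepsilon$ for all $\zeta\in U$. Since $\tau$ is transcendental, $\rho$ extends to some $\sigma\in G$ with $\sigma\tau=\varepsilon\tau$. For $q\in\DQ$ we have
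\[
\sigma(\E(q\tau))=\E(q\tau)^\varepsilon=\E(\sigma(q\tau)),
\]
so $(\sigma,\DQ\tau)$ is a good pair. By \eqref{elem}, every formula satisfied by $\alpha$ is satisfied by $\rho(\alpha)\neq\alpha$. So $\alpha$ is not pointwise definable. \qed

\subsection{Types and orbits}
The induction in \ref{proof} works equally for infinite conjunctions, so Theorem~2 holds for the logic $L_{\infty,\omega}$. Together with Theorem~1, the proof also shows that two algebraic numbers have the same type in a Zilber field exactly when they are conjugate over $\QabR$.

When $F$ is countable, we can apply Proposition~\ref{extending} alternately to a pair and to its inverse, along an enumeration of $F$. The restrictions to the fields $K_A$ then have as their union an automorphism of the E-field $F$. So each algebraic number outside $\QabR$ is moved by such an automorphism. It is observed in \cite{KMO}, using excellence, that this remains true for uncountable $F$ with the countable closure property. Theorem~2 does not require that observation, and we have not reproved it.

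\end{document}
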